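# A parity-odd probe of the Born-Infeld extension of the $U(1)_{\rm Y}$ sector at lepton colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $e^-e^+\to3\gamma$ in a Born-Infeld extension of the hypercharge sector with mass parameter $\sqrt\beta$. It has been held that the anomalous $Z\to3\gamma$ amplitude does not interfere with QED at the Z peak. We show that it does, through a parity-odd term that survives for unpolarized beams, is enhanced by the resonance and is linear in $1/\beta^2$. We construct an asymmetry that isolates this term and has no QED contribution at any order, and we compute its mean and variance analytically. Its statistical reach in the FCC-ee Z-pole run is $\sqrt\beta\simeq370$ GeV, or about $330$ GeV with cuts and initial-state radiation. The first value corresponds to ${\rm BR}(Z\to3\gamma)=9\times10^{-12}$, at least fifty times below the reach of any search that neglects interference. At $\sqrt s=365$ GeV the same amplitudes give $434$ GeV, compared with $290$ GeV projected for light-by-light scattering.

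## I. Introduction

Born and Infeld (BI) introduced their non-linear electrodynamics to make the self-energy of a point charge finite [1]. Applied to the hypercharge field of the Standard Model (SM), the same construction gives the electroweak monopole a finite mass [2] and produces quartic interactions among photons and Z-bosons.

De Fabritiis, Malta and Helayël-Neto [3] confronted these interactions with data on $Z\to3\gamma$ and $e^-e^+\to3\gamma$. They found lower bounds on $\sqrt\beta$ of 73–97 GeV and judged them not viable, because each lies below the energy of the process. They estimated that a Z factory could exclude $\sqrt\beta\lesssim m_Z$. Ellis, Mavromatos, Roloff and You [4] later projected a reach of 290 GeV, in our normalization, from light-by-light scattering at FCC-ee with $\sqrt s=365$ GeV. This too is below the collider energy. LHC limits are discussed in Sec. III C.

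A search through the decay rate is quadratic in $1/\beta^2$ and must overcome the QED continuum. The general study by Baillargeon, Boudjema, Chopin and Lafage [5] concluded that the two amplitudes do not interfere at the peak, one being real and the other imaginary. The interference obtained in Ref. [3] also has no term proportional to the imaginary part of the Z propagator.

In this work we show that such a term exists. The ratio of the two helicity amplitudes has a kinematic phase, which combines with the Z width and the axial coupling of the electron to distinguish an event from its mirror image. Triple products of this kind have been studied in three-jet events [6], and the use of interference terms as event weights goes back to Ref. [7]. We know of no earlier treatment of this effect for three photons.

The paper is organized as follows. Section II gives the differential cross section, Sec. III derives the sensitivities, and Sec. IV concludes. The amplitudes and integrals are worked out in the appendices. We use natural units and neglect the electron mass.

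## II. Theoretical setup

The hypercharge Lagrangian is

$$
\mathcal L_{\rm Y}=-\tfrac14(BB)+\frac{1}{32\beta^2}\left[(BB)^2+(B\tilde B)^2\right]+O(\beta^{-4}),\tag{1}
$$

where $(BB)=B_{\mu\nu}B^{\mu\nu}$, $B_\mu=c_\theta A_\mu-s_\theta Z_\mu$, and $s_\theta,c_\theta$ are the sine and cosine of the Weinberg angle. The omitted terms contain six or more fields and do not contribute to $e^-e^+\to3\gamma$ at tree level. Our results therefore also cover the logarithmic and exponential models of Ref. [3].

We work in the c.m. frame with the electron moving along $+z$. For photons with momenta $q_i$, define

$$
a_i=\frac{E_i+q_{iz}}{\sqrt s},\quad b_i=\frac{E_i-q_{iz}}{\sqrt s},\quad t_i=a_ib_i,\quad r_i=1-a_i-b_i,\tag{2}
$$

so that $\sum a_i=\sum b_i=1$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We also define

$$
J=\frac{({\bf q}_1\times{\bf q}_2)_z}{s},\qquad w_i=a_jb_k-a_kb_j,\qquad T=t_1t_2t_3,
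$$

$$
D=\sum_it_i(a_i^2+b_i^2),\qquad P=\sum_it_i(a_i^2-b_i^2)\,w_i .\tag{3}
$$

Both the QED and the BI amplitudes vanish when the three photons have equal helicities. Otherwise, let photon $i$ be the one whose helicity differs. For electron chirality $h=L,R$, Appendix A shows that the BI amplitude equals the QED amplitude times $\kappa_hR_i$ or $\kappa_hR_i^*$, where

$$
R_i=\tfrac12(a_jb_k+a_kb_j)(t_i-t_j-t_k)-2t_jt_k-{\rm i}Jw_i,\qquad |R_i|^2=r_i^2t_jt_k,\tag{4}
$$

$$
\kappa_h=-\kappa_0\,(c_\theta^2+g_h\chi),\qquad \kappa_0=\frac{c_\theta^2s^2}{16\pi\alpha\beta^2},\qquad \chi=\frac{s}{s-m_Z^2+{\rm i}m_Z\Gamma_Z}.\tag{5}
$$

Here $g_L=s_\theta^2-\frac12$ and $g_R=s_\theta^2$. The squared amplitudes, summed over photon helicities, are

$$
\sum|\mathcal M_L|^2=\frac{8e^6}{s}\sum_i\frac{a_i^2|1+\kappa_LR_i|^2+b_i^2|1+\kappa_LR_i^*|^2}{t_jt_k},\tag{6}
$$

and the same expression with $\kappa_L\to\kappa_R$ and $a_i^2\leftrightarrow b_i^2$ for $h=R$.

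Let $d\Phi$ be three-body phase space divided by its volume $s/256\pi^3$, and let $\langle\cdot\rangle$ denote the average over it. Including the spin average, the flux and the factor $1/3!$, we find

$$
\frac{d\sigma}{d\Phi}=\sigma_0\left[\mathcal Q+{\rm Re}(\kappa_L+\kappa_R)\,\mathcal E+{\rm Im}(\kappa_L-\kappa_R)\,\mathcal O+\overline{\kappa^2}\,\mathcal N\right],\tag{7}
$$

with $\sigma_0=\alpha^3/12s$, $\overline{\kappa^2}=\frac12(|\kappa_L|^2+|\kappa_R|^2)$ and

$$
\mathcal Q=\frac DT,\qquad \mathcal E=\sum_i\frac{a_i^2+b_i^2}{t_jt_k}\,{\rm Re}R_i,\qquad \mathcal O=\frac{JP}{T},\qquad \mathcal N=\sum_i(a_i^2+b_i^2)r_i^2.\tag{8}
$$

Two checks are available. Since $\langle\mathcal N\rangle=1/15$, the last term of Eq. (7) reproduces the uncut non-linear cross section of Ref. [3], including its normalization. Also, $-2\,{\rm Re}(\kappa_L+\kappa_R)/\kappa_0$ equals the interference prefactor $\mathcal X_{\rm QED-Y}$ of that work.

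The term in $\mathcal O$ is the new one. Reflection in a plane containing the beams reverses $J$ and leaves all $a_i,b_i$ unchanged. This term therefore cancels in every mirror-symmetric distribution, such as those of photon energies and polar angles. It nevertheless has by far the larger interference coefficient at the peak, where $\chi=-{\rm i}m_Z/\Gamma_Z$:

$$
{\rm Im}(\kappa_L-\kappa_R)=-\frac{\kappa_0m_Z}{2\Gamma_Z},\qquad {\rm Re}(\kappa_L+\kappa_R)=-2c_\theta^2\kappa_0 .\tag{9}
$$

## III. Experimental limits

We use $m_Z=91.2$ GeV, $\Gamma_Z=2.49$ GeV, $s_\theta^2=0.23$ and $\alpha=1/137$. FCC-ee luminosities are from Ref. [8].

Assign a weight $W$ to each event and sum over events. For integrated luminosity $L$, Poisson statistics gives this sum the variance $L\int W^2d\sigma$, in which QED dominates. A change $\delta\sigma$ then has significance $\mathcal S$ given by

$$
\mathcal S^2=L\,\frac{\left(\int W\,d\delta\sigma\right)^2}{\int W^2\,d\sigma_{\rm QED}} .\tag{10}
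$$

By the reach we mean the value of $\sqrt\beta$ at which $\mathcal S=1.96$.

### A. $e^-e^+\to Z\to3\gamma$

We choose the weight

$$
W=JP.\tag{11}
$$

Both factors are antisymmetric under photon exchange, so $W$ does not depend on the labelling. It requires only the photon momenta and the direction of the electron beam.

Because $W$ is odd under reflection, its mean vanishes for unpolarized beams in any parity-conserving theory. The QED mean is thus zero to all orders for any mirror-symmetric selection. A test of this zero needs neither a precise luminosity nor a precise prediction for the continuum.

Only $\mathcal O$ contributes to the mean. The two integrals in Eq. (10) are evaluated in Appendix B:

$$
\langle W\mathcal O\rangle=\frac1{720}\cdot\frac{997}{14700},\qquad \langle W^2\mathcal Q\rangle=\frac{5.9450\times10^{-3}}{720}.\tag{12}
$$

Hence

$$
\mathcal S^2=\epsilon\,L\sigma_0\,[{\rm Im}(\kappa_L-\kappa_R)]^2\,\eta,\qquad \eta=\frac{\langle W\mathcal O\rangle^2}{\langle W^2\mathcal Q\rangle}=1.075\times10^{-3},\tag{13}
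$$

where $\epsilon=1$ at tree level with full acceptance. At the peak, $\sigma_0=1517$ ab and ${\rm Im}(\kappa_L-\kappa_R)=-38.4\,(m_Z/\sqrt\beta)^4$. This gives our main result,

$$
\mathcal S^2=2.41\times10^3\;\epsilon\,\frac{L}{{\rm ab}^{-1}}\left(\frac{m_Z}{\sqrt\beta}\right)^8 .\tag{14}
$$

For the $125\ {\rm ab}^{-1}$ planned on the peak, the reach is

$$
\sqrt\beta=373\;\epsilon^{1/8}\ {\rm GeV}.\tag{15}
$$

Using ${\rm BR}(Z\to3\gamma)_{\rm Y}=6.7\times10^{-7}(m_Z/\sqrt\beta)^8$ from Ref. [3], this corresponds to a branching ratio of $8.6\times10^{-12}/\epsilon$.

In Appendix C we estimate $\epsilon\simeq0.41$ from initial-state radiation and the cuts of Ref. [3]. The reach is then about 330 GeV. At this point $(s/\beta)^2<6\times10^{-3}$, so the validity condition $\sqrt s<\sqrt\beta$ of Ref. [3] holds by a wide margin.

*Comparison with rate searches.* Suppose that interference is neglected, as in the Z-pole analyses of Refs. [3,5]. By the Cauchy-Schwarz inequality, every choice of cuts or weights then obeys

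$$
\mathcal S^2\le L\sigma_0\big(\overline{\kappa^2}\big)^2\,\langle\mathcal N^2/\mathcal Q\rangle .
$$

A second application gives $\mathcal N^2/\mathcal Q\le\sum_i(a_i^2+b_i^2)r_i^4t_jt_k$. Moreover,

$$
t_jt_k\le\frac{(1-a_i)^2(1-b_i)^2}{16}\le\frac{(1+r_i)^4}{256}.
$$

The variable $r_i$ has density $2(1-r_i)$, and at fixed $r_i$ the mean of $a_i^2+b_i^2$ is $\frac23(1-r_i)^2$. Therefore

$$
\left\langle\frac{\mathcal N^2}{\mathcal Q}\right\rangle\le\frac1{64}\int_0^1(1-r)^3r^4(1+r)^4\,dr=\frac{41}{118272}.\tag{16}
$$

At the peak $\overline{\kappa^2}=374\,(m_Z/\sqrt\beta)^8$. With the same luminosity and a perfect detector, no such search reaches beyond 229 GeV, or below a branching ratio of $4.3\times10^{-10}$. Equation (15) with $\epsilon=1$ is fifty times better in branching ratio.

Reference [3] also quoted 295–530 GeV for a hypothetical measurement of the SM branching ratio to 10%–0.1%. That estimate omitted the continuum, and Eq. (16) shows that the corresponding excess rates would be invisible above it.

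The parity-even interference at the peak is weaker as well. Since $\mathcal E^2\le\mathcal Q\mathcal N$, Eq. (9) limits its $\mathcal S^2$ to a fraction $(4c_\theta^2\Gamma_Z/m_Z)^2/15\eta=0.44$ of Eq. (13), for any weight.

*Standard Model contribution.* Weak loops also contribute to the mean of $W$ and must be subtracted. The resonant contribution is the SM $Z\to3\gamma$ amplitude, which is known at one loop and has a branching ratio of about $5.4\times10^{-10}$ [9]. We have not evaluated its projection on $W$, nor that of the non-resonant weak loops. Equation (15) assumes that this subtraction is made.

The accuracy needed can be bounded. By Cauchy-Schwarz, an amplitude that alone would yield $n$ events shifts $\mathcal S$ through interference by at most $2\sqrt n$. The SM decay has $n\simeq3.8\times10^3$ at Born normalization. A 1% root-mean-square error in its amplitude therefore shifts $\mathcal S$ by at most about $1.2$, even if the error is perfectly aligned with $W$. In addition, the sample contains about $10^8$ events, so detector effects that violate mirror symmetry must be controlled at roughly the $10^{-4}$ level.

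### B. $e^-e^+\to3\gamma$ above the pole

Far from the resonance, ${\rm Im}\,\chi$ is negligible and the interference is given by $\mathcal E$. Its use in triphoton production has been studied for muon colliders [10]. Here we take $W=T$, which suppresses soft and forward photons. Appendix B gives

$$
\langle T\mathcal E\rangle=-\frac1{1680},\qquad\langle T^2\mathcal Q\rangle=\frac{67}{2079000},\qquad\langle T\mathcal Q\rangle=\frac1{10}.\tag{17}
$$

The interference is constructive, in agreement with Ref. [3]. Dropping the positive term in $\mathcal N$ is thus conservative, and

$$
\mathcal S^2=\frac{165}{15008}\,\epsilon L\sigma_0\kappa_0^2\left[2c_\theta^2+\left(2s_\theta^2-\tfrac12\right){\rm Re}\,\chi\right]^2.\tag{18}
$$

This observable has a non-zero QED mean, which must be predicted to better than its statistical error. The table lists that error together with the reach for $\epsilon=1$. The results of Ref. [4] are multiplied by $c_\theta$ to convert them to the hypercharge scale.

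| $\sqrt s$ (GeV) | $L$ (ab$^{-1}$) | Statistical error | Reach (GeV) | Ref. [4] (GeV) |
|---|---|---|---|---|
| 240 | 10.8 | 0.12% | 406 | – |
| 350 | 1.0 | 0.56% | 400 | 272 |
| 365 | 1.5 | 0.48% | 434 | 290 |
| 365 | 2.65 | 0.36% | 466 | – |

At equal energy and luminosity, the sensitivity to $1/\beta^2$ is about five times that of Ref. [4]. Taking $\epsilon=0.5$ lowers each reach by 8% and leaves all of them above $\sqrt s$. We claim no gain at the TeV stages of CLIC.

### C. Pure gauge-boson scatterings

The LHC gives larger nominal limits. The CMS-TOTEM exclusive diphoton data translate into $\sqrt\beta\gtrsim0.74$ TeV [11], and ATLAS constrains the same operators in vector-boson scattering [12]. Our projections do not exceed these numbers.

They do apply under weaker assumptions. The CMS-TOTEM sample extends to diphoton masses of about 2 TeV, well above the excluded scale. The ATLAS intervals widen by roughly an order of magnitude when the operators are switched off above 1.5 TeV [12]. Neither result satisfies the validity condition of Ref. [3]. To our knowledge, the best published limit that does comes from heavy-ion collisions and is about 90 GeV, rising to at most about 200 GeV under further assumptions [13]. The Z-pole asymmetry needs Eq. (1) to hold only at 91 GeV.

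The asymmetry also constrains the general vertex $\zeta(FF)(FZ)+\tilde\zeta(F\tilde F)(F\tilde Z)$. The combination $\zeta-\tilde\zeta$ produces only equal-helicity photons and cannot interfere with tree-level QED [5]. Since the BI model has $\zeta=\tilde\zeta=-s_\theta c_\theta^3/8\beta^2$, Eq. (15) with $\epsilon=0.41$ gives a sensitivity

$$
\tfrac12|\zeta+\tilde\zeta|\simeq3.3\times10^{-12}\ {\rm GeV}^{-4}.\tag{19}
$$

Unlike the decay rate, the asymmetry also measures the sign of this combination.

## IV. Conclusions

We have shown that the $Z\gamma\gamma\gamma$ vertex interferes with QED at the Z peak, and that a polynomial triple product isolates the effect with unpolarized beams. The projected Z-pole reach on the BI scale rises from about $m_Z$ [3] to 330–370 GeV. Parity-even interference at higher energies gives 400–470 GeV, which exceeds the light-by-light projections for the same runs.

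These are statistical projections, not limits from existing data. An experimental analysis will need a detector study and the SM value of the asymmetry. That value is of interest in itself. If the SM loop projected onto $W$ as efficiently as the BI vertex does, it would appear at about ten standard deviations. Whether it does is left open.

## Appendix A: Tree-level amplitudes

Let $\ell$ and $\bar\ell$ label the incoming electron and positron. We use $2q_i\cdot q_j=\langle ij\rangle[ji]$ and the outgoing polarizations

$$
\varepsilon^+_\mu=\frac{\langle n|\gamma_\mu|q]}{\sqrt2\langle nq\rangle},\qquad\varepsilon^-_\mu=\frac{\langle q|\gamma_\mu|n]}{\sqrt2[qn]} .
$$

For a left-handed electron and photon helicities $(i^-,j^+,k^+)$, the known QED amplitude [14] is

$$
\mathcal M_{\rm QED}=2\sqrt2\,e^3\,\frac{\langle\bar\ell i\rangle^2\langle\bar\ell\ell\rangle}{\langle\ell j\rangle\langle\bar\ell j\rangle\langle\ell k\rangle\langle\bar\ell k\rangle}.\tag{A1}
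$$

Its sign is fixed by the soft limit. It is the product of the two-photon amplitude $2e^2\langle\bar\ell i\rangle^2/(\langle\ell j\rangle\langle\bar\ell j\rangle)$ and the eikonal factor $\sqrt2e\langle\bar\ell\ell\rangle/(\langle\ell k\rangle\langle\bar\ell k\rangle)$.

Varying the quartic term of Eq. (1) gives the current

$$
\mathcal J^\mu=-\frac1{4\beta^2}\partial_\nu\left[(BB)B^{\nu\mu}+(B\tilde B)\tilde B^{\nu\mu}\right].
$$

In terms of the self-dual and anti-self-dual parts of the field, the bracket is $2(B_+B_+)B_-^{\nu\mu}+2(B_-B_-)B_+^{\nu\mu}$. Three equal helicities are therefore absent. Each photon contributes $c_\theta f^{\mu\nu}$, with $f^{\mu\nu}={\rm i}(q^\mu\varepsilon^\nu-q^\nu\varepsilon^\mu)$ and $(f_jf_k)=-[jk]^2$. With $K$ the total momentum,

$$
\mathcal J^\mu=-\frac{c_\theta^3}{\beta^2}[jk]^2\left[(K\cdot q_i)\varepsilon_i^\mu-(K\cdot\varepsilon_i)q_i^\mu\right].\tag{A2}
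$$

Photon and Z exchange together give

$$
\mathcal M_{\rm Y}=-\frac{e\,(c_\theta^2+g_L\chi)}{c_\theta s}\,\langle\bar\ell|\gamma_\mu|\ell]\,\mathcal J^\mu .
$$

Choosing $n=\ell$ for photon $i$ removes the first term of Eq. (A2) and leaves

$$
\mathcal M_{\rm Y}=\frac{e\,c_\theta^2(c_\theta^2+g_L\chi)}{\sqrt2\,\beta^2s}\,[jk]^2\langle\bar\ell i\rangle^2[\bar\ell\ell].\tag{A3}
$$

In units of $s^{1/4}$, take the spinors $|\ell\rangle=(1,0)$, $|\bar\ell\rangle=(0,1)$ and $|i\rangle=(u_i,v_i)$. Then $|u_i|^2=a_i$, $|v_i|^2=b_i$ and $z_i\equiv u_i^*v_i=(q_{ix}+{\rm i}q_{iy})/\sqrt s$. The brackets are $\langle ij\rangle=\sqrt s\,(u_iv_j-u_jv_i)=-[ij]^*$. We obtain $|\mathcal M_{\rm QED}|^2=8e^6a_i^2/(s\,t_jt_k)$ and $\mathcal M_{\rm Y}/\mathcal M_{\rm QED}=\kappa_LR_i$, with

$$
\begin{aligned}
R_i&=(u_j^*v_k^*-u_k^*v_j^*)^2\,u_jv_ju_kv_k\\
&=a_jb_k\,z_jz_k^*+a_kb_j\,z_j^*z_k-2t_jt_k .
\end{aligned}\tag{A4}
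$$

Because $\sum z_i=0$, we have $z_jz_k^*=\frac12(t_i-t_j-t_k)-{\rm i}J$. Also $|u_jv_k-u_kv_j|^2=r_i$. This proves Eq. (4).

Exchanging $\ell\leftrightarrow\bar\ell$ flips the electron chirality. It replaces $a_i^2$ by $b_i^2$ and leaves the spinor part of the ratio unchanged. Parity flips all helicities and conjugates the spinor brackets, but not $\chi$. These two operations give Eq. (6) and its right-handed counterpart.

## Appendix B: Phase-space integrals

Let the transverse space have $2\nu$ dimensions, so that $\nu=1$ is physical. The phase-space measure is proportional to

$$
\prod_i(a_ib_i)^{\nu-1}da_i\,db_i\,d\Omega_i\;\delta^{2\nu}\Big(\sum z_i\Big)\,\delta\Big(1-\sum a_i\Big)\,\delta\Big(1-\sum b_i\Big).
$$

Three vectors summing to zero have measure proportional to $|J|^{2\nu-3}\prod dt_i$. Inserting $J^2$ therefore shifts $\nu$ by one:

$$
\langle J^2F\rangle=\langle J^2\rangle\,\langle F\rangle_{\nu=2}\tag{B1}
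$$

for any function $F$ of the $a_i$ and $b_i$.

Consider a monomial $\prod a_i^{m_i}b_i^{n_i}$ with integer exponents greater than $-\nu$ and degrees $M=\sum m_i$, $N=\sum n_i$. By homogeneity, the last two delta functions may be replaced by

$$
\frac{e^{-\sum a_i-\sum b_i}}{\Gamma(2\nu+M)\Gamma(2\nu+N)} .
$$

Write the transverse delta function as a Fourier integral over a vector $p$, and set $y=p^2/4$. The angular average for each photon gives ${}_0F_1(;\nu;-ya_ib_i)$. Its remaining integrals give

$$
\Gamma(\nu+m_i)\Gamma(\nu+n_i)\,{}_2F_1(\nu+m_i,\nu+n_i;\nu;-y).
$$

By Euler's transformation this equals $\Gamma(\nu)^2(1+y)^{-\nu-m_i-n_i}h_{m_in_i}(y)$, where

$$
h_{mn}=h_{nm}=(\nu)_m(\nu)_n\,{}_2F_1(-m,-n;\nu;-y)
$$

and $(x)_m=\Gamma(x+m)/\Gamma(x)$. This is a polynomial whenever $m\ge0$ or $n\ge0$. Writing $\prod_ih_{m_in_i}=\sum_lc_ly^l$ and integrating with $y^{\nu-1}dy$, we find

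$$
\Big\langle\prod_ia_i^{m_i}b_i^{n_i}\Big\rangle_\nu=\frac{\sum_lc_l\,(\nu)_l\,(2\nu)_{M+N-l}}{(2\nu)_M\,(2\nu)_N\,(3\nu)_{M+N}}.\tag{B2}
$$

For $\nu=1$ this gives $\langle t_1t_2\rangle=7/1080$ and $\langle t_1^2\rangle=1/90$. Since $4J^2=2\sum_{i<j}t_it_j-\sum t_i^2$, we get $\langle J^2\rangle=1/720$. This agrees with the known second moment of the Jarlskog invariant of a random unitary matrix [15], whose first two rows are here $u_i$ and $v_i$.

**Parity-odd weight.** Write $P=U-V$, with

$$
U=\det(a_i,\,b_i,\,a_i^3b_i),\qquad V=\det(a_i,\,b_i,\,a_ib_i^3).
$$

Expanding a product of two determinants (Andréief's identity) shows that the polynomial in Eq. (B2) for $U^2/T$, $UV/T$ or $V^2/T$ is $6\det G$. In the first two cases,

$$
G_{UU}=\begin{pmatrix}h_{1,-1}&h_{00}&h_{30}\\h_{00}&h_{-1,1}&h_{21}\\h_{30}&h_{21}&h_{51}\end{pmatrix},\qquad G_{UV}=\begin{pmatrix}h_{1,-1}&h_{00}&h_{12}\\h_{00}&h_{-1,1}&h_{03}\\h_{30}&h_{21}&h_{33}\end{pmatrix}.
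$$

The matrix $G_{VV}$ has the same upper-left block, with last row and column $(h_{12},h_{03},h_{15})$.

Inserting $D_a=\sum a_i^3b_i$ replaces $\det G$ by $\partial_\lambda\det(G+\lambda G')|_{\lambda=0}$. Here $G'$ is obtained from $G$ by the shift $h_{mn}\to h_{m+3,n+1}$. The entries for $\nu=2$ are

$$
\begin{aligned}
&h_{00}=1,\quad h_{1,-1}=2+y,\quad h_{30}=24,\quad h_{40}=120,\quad h_{21}=12(1-y),\\
&h_{31}=24(2-3y),\quad h_{51}=720(2-5y),\quad h_{61}=10080(1-3y),\\
&h_{22}=12(3-6y+y^2),\quad h_{52}=1440(3-15y+10y^2),\\
&h_{82}=725760(3-24y+28y^2),\quad h_{33}=144(4-18y+12y^2-y^3),\\
&h_{43}=2880(1-6y+6y^2-y^3),\quad h_{64}=604800(1-12y+30y^2-20y^3+3y^4).
\end{aligned}
$$

The table gives the coefficients of $1,y,y^2,\dots$ in each determinant or its derivative. The averages follow from Eq. (B2) and include the factor 6.

| $F$ | $(M,N)$ | Coefficients | $\langle F\rangle_{\nu=2}$ |
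|---|---|---|---|
| $U^2/T$ | (5,1) | $144\,(24,-40,-90,-26)$ | $73/1960$ |
| $UV/T$ | (3,3) | $144\,(9,-36,-27,27,8,-1)$ | $1/300$ |
| $U^2D_a/T$ | (8,2) | $1728\,(3534,-24616,-3115,36970,11935)$ | $1.68935\times10^{-3}$ |
| $UVD_a/T$ | (6,4) | $1728\,(966,-10722,14928,16200,-14269,-2804,1049)$ | $1.67395\times10^{-4}$ |
| $V^2D_a/T$ | (4,6) | $1728\,(1083,-10908,14493,16318,-14056,-2840,1050)$ | $1.61793\times10^{-3}$ |

As a check, all five polynomials vanish at $y=-1$. They must, because there $h_{mn}=(\nu)_{m+n}$ and two rows coincide.

The symmetry $a\leftrightarrow b$ now gives

$$
\Big\langle\frac{P^2}{T}\Big\rangle_{2}=2\left(\frac{73}{1960}-\frac1{300}\right)=\frac{997}{14700},
$$

$$
\Big\langle\frac{P^2D}{T}\Big\rangle_{2}=2\Big\langle\frac{(U-V)^2D_a}{T}\Big\rangle_{2}=5.9450\times10^{-3}.
$$

With Eq. (B1), these are Eq. (12).

**Parity-even weight.** By symmetry,

$$
\langle T\mathcal E\rangle=6\left\langle a_1^3b_1\left[a_2b_3(t_1-t_2-t_3)-2t_2t_3\right]\right\rangle,\qquad\langle T^2\mathcal Q\rangle=6\langle a_1^4b_1^2t_2t_3\rangle .
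$$

For $\nu=1$, the first average has $(M,N)=(5,3)$ and polynomial

$$
h_{42}-2h_{31}h_{21}-2h_{31}h_{11}^2=12(1-17y+5y^2+3y^3).
$$

The second has $(M,N)=(6,4)$ and polynomial $48(1-8y+6y^2)(1-y)^2$. Finally, $\langle T\mathcal Q\rangle=6\langle a_1^3b_1\rangle$. Equation (B2) then gives Eq. (17).

## Appendix C: Cuts and initial-state radiation

We estimate $\epsilon$ at the peak to leading order in the cut parameters and in the soft-photon approximation. Cuts can only reduce the variance, so it is conservative to count only the loss in $\langle H\rangle=9.42\times10^{-5}$, where $H=W\mathcal O=J^2P^2/T$.

*Angular cut.* Each photon fails $|\cos\theta|<1-\delta$ with probability $\delta$. If photon 3 lies along the electron beam, set

$$
a_3=1-r,\quad b_1=\xi,\quad b_2=1-\xi,\quad a_1=r(1-\xi),\quad a_2=r\xi .
$$

Here $\xi$ is uniform and $r$ has density $2(1-r)$. With $\rho=\xi(1-\xi)$, the azimuthal average of $H$ is

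$$
\tfrac12\,r(1-r)^2\rho(1-4\rho)\left[r^2+\rho(1-r^2)\right]^2 ,
$$

whose mean is $461/3175200$. The fractional loss from the three photons is therefore $4.62\,\delta$, or 18.5% for $\delta=0.04$.

*Energy cut.* For a soft photon with $x=2E/\sqrt s$, the mean of $H$ is $x^2/180$. Removing $x<x_0$ costs $x_0^4/120$, which is 1.3% of $\langle H\rangle$ for $E>5$ GeV. The two cuts together multiply $\mathcal S^2$ by about $0.80^2=0.64$.

*Radiation.* A fractional loss $v$ of $s$ has density $(1+\frac34\gamma_e)\gamma_ev^{\gamma_e-1}$ [16], where

$$
\gamma_e=\frac{2\alpha}{\pi}\left(\ln\frac{s}{m_e^2}-1\right)=0.108 .
$$

The signal follows ${\rm Im}\,\chi\propto(1+v^2m_Z^2/\Gamma_Z^2)^{-1}$. It is therefore multiplied by

$$
\left(1+\tfrac34\gamma_e\right)\left(\frac{\Gamma_Z}{m_Z}\right)^{\gamma_e}\frac{\pi\gamma_e/2}{\sin(\pi\gamma_e/2)}=0.74 .
$$

Accepting $v<0.1$ leaves this almost unchanged and multiplies the variance by $0.84$. The net factor in $\mathcal S^2$ is about $0.64$. Combining it with the cuts gives $\epsilon\simeq0.41$.
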